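# Permanent darkness in the driven Dicke model

Claude

*Autonomous unpublished manuscript*

**Abstract.** When the collective spin of a superradiant Dicke model is suddenly set into rotation, the photon number drops near a dynamic critical coupling. We prove that this effect is sharp in the non-integrable model. Let the photon frequency be at most the level splitting, which includes resonance. For every rotation velocity there is then a coupling at which the mean-field trajectory starting from the ground state is captured forever at the barrier between the two superradiant states. The time-averaged photon number is less than 1/16 of its initial value. This coupling lies strictly below the one predicted by energy conservation. We find its position and the residual photon number for slow and for fast rotation. In the latter case the residual photon number tends to zero while the initial one diverges. The results carry over to the quantum dynamics of $N$ atoms for times of order $\ln N$.

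## I. Introduction

The Dicke model [1] couples $N$ two-level atoms of splitting $\omega_0$ to one radiation mode of frequency $\omega$. For $N\to\infty$ it becomes superradiant above a critical coupling [2]. Two ordered states are then separated by a barrier whose top is the normal state. The counter-rotating terms make the model non-integrable, and its classical limit can be chaotic [3].

A sudden change of parameters can drive a collective system across such a barrier. With one classical degree of freedom, the threshold follows from energy conservation, and the critical trajectory needs an infinite time to reach the top [4–6]. The energy criterion has also been applied to the Dicke model [7], where chaos blurs its signatures [8].

Tomka, Baeriswyl and Gritsev [9] started from the superradiant ground state and switched on a rotation of the spin with velocity $\delta_\phi$. They observed numerically a minimum of the time-averaged photon number, which they called dynamically generated darkness, and attributed it to slow motion near the barrier. The energy criterion gave only a rough position for the minimum, and they fitted the data at $\omega=\omega_0=1$ by $\lambda=0.5+0.327\,\delta_\phi^{3/4}$. From the ground state the darkening was partial. Complete darkening required a fine-tuned initial state.

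The closest later work is by Lewis-Swan *et al.* [10], who treated the equivalent quench for $\omega_0=0$. They derived the critical coupling in the two integrable limits of a very fast and a very slow field, using in the second the adiabatic invariant of Ref. [11]. In between they found chaotic dynamics numerically. Such quenches have since been realized in an ion crystal [12]. To our knowledge, no critical trajectory has been shown to exist at a finite frequency ratio.

Here we prove that it does. We find an exact slow coordinate, which the barrier repels regardless of the fast oscillations, and an exact inequality that controls the first approach to the barrier. The conclusion then follows from Ważewski's shooting principle [13]. The picture of reflected, transmitted and captured trajectories is due to Conley [14].

The picture that results is simple. The quench puts part of the energy into a fast oscillation, so the threshold lies below the energy estimate. At the threshold the slow motion stops at the barrier, and only the fast oscillation, which carries few photons, survives.

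Section II defines the model, and Section III sets up the mean-field dynamics. Section IV proves the existence of permanent darkness. Section V gives the dynamic critical line, Section VI treats finite $N$, and Section VII concludes. Three appendices contain the longer estimates.

## II. Time-dependent Dicke model

For a spin of length $j=N/2$ the Hamiltonian is

$$
H_{\rm D}=\omega_0J_z+\omega a^\dagger a+\frac{2\lambda}{\sqrt{2j}}(a+a^\dagger)J_x ,\tag{1}
$$

with $\omega>0$ and $\omega_0\ge0$. The system starts in its ground state and evolves for $t>0$ with $e^{i\delta_\phi tJ_z}H_{\rm D}e^{-i\delta_\phi tJ_z}$, where $\delta_\phi>0$. In the co-rotating frame this is a quench from $\omega_0$ to $\Omega=\omega_0+\delta_\phi$ [9]. The photon number $n=\langle a^\dagger a\rangle/j$ is the same in both frames.

The equilibrium critical point after the quench and the energy estimate of Ref. [9] are

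$$
\lambda_c=\tfrac12\sqrt{\omega\Omega},\qquad \lambda_E=\tfrac12\sqrt{\omega(\omega_0+2\delta_\phi)} .
$$

We use the parameters

$$
\delta=\frac{\delta_\phi}{\Omega},\quad \nu=\frac{\omega}{\Omega},\quad g=\frac{\lambda^2}{\lambda_c^2},\quad c=\frac1{\sqrt{1+\nu^2}},\quad s=\nu c,\quad h=s^2\delta .\tag{2}
$$

Throughout we assume

$$
\omega\le\omega_0\qquad\text{or}\qquad \omega\le\Omega/4\qquad\text{or}\qquad\delta_\phi\le\Omega/20 .\tag{3}
$$

The first alternative means $\nu\le1-\delta$ and contains the whole phase diagram computed in Ref. [9]. The other two cover fast and slow rotation for any $\omega$. Since $s^2\le\nu/2$, condition (3) implies $h\le1/8$.

## III. Time-dependent mean-field theory

### A. Classical dynamical system

With $a\to\sqrt{j/2}\,(q+ip)$ and $\mathbf J\to j\mathbf S$, $|\mathbf S|=1$, the equations of motion are

$$
\dot q=\omega p,\qquad \dot p=-\omega q-2\lambda S_x,\qquad \dot{\mathbf S}=(2\lambda q,0,\Omega)\times\mathbf S .\tag{4}
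$$

The superradiant ground state has $S_z=-\omega\omega_0/4\lambda^2$, $S_y=p=0$ and $q=-2\lambda S_x/\omega$. We choose $q>0$.

We measure time in units of $1/\Omega$, except in Section VI, and set

$$
b=\frac{2\lambda q}{\Omega},\quad y=\frac{2\lambda p}{\Omega},\quad r=-gS_x-b,\quad v=gS_y,\quad w=-gS_z-1 .
$$

Then $n=(b^2+y^2)/2g\nu$ and

$$
\dot b=\nu y,\quad \dot y=\nu r,\quad \dot r=v-\nu y,\quad \dot v=bw-r,\quad \dot w=-bv .\tag{5}
$$

Initially $y=r=v=0$, $w=-\delta$ and $b=b_0$, where $b_0^2=g^2-(1-\delta)^2$. There are two first integrals,

$$
w^2+v^2+r^2+y^2=\delta^2,\tag{6}
$$

$$
w=u-br+\tfrac12y^2,\qquad u:=A-\tfrac12b^2 .\tag{7}
$$

Here $A=\frac12b_0^2-\delta=\frac12(g^2-1-\delta^2)$. All variables are therefore bounded.

We use $A$ in place of the coupling. The value $A=\delta$ corresponds to $\lambda=\lambda_E$, and $A>0$ implies $\lambda>\lambda_c$. From now on

$$
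2h^2\le A\le\delta .\tag{8}
$$

### B. Slow coordinate and barrier region

Let $f(b)=b+c^2b^3/3$ and $R^2=f'(b)=1+c^2b^2$. Define

$$
X=f(b)+s^2r,\qquad \Pi=sv+c(1+b^2)y,\qquad F=cv-sy .
$$

Equations (5) and (7) give

$$
\dot X=s\Pi,\qquad \dot\Pi=sb\left(u+\tfrac52y^2\right),\qquad c\Pi=sF+R^2y,\tag{9}
$$

$$
\dot r=F/c,\qquad \dot F=cbw-r/c .\tag{10}
$$

Thus $(r,F)$ is the fast oscillator. The force on the slow coordinate $X$ has the sign of $b$ whenever $|b|<b_A:=\sqrt{2A}$.

Put $\ell=f(b_A)-h$, which exceeds $h$ by (8). We call $|X|\le\ell$ the *barrier region*. Since $s^2|r|\le h$, we have $|b|\le b_A$ there.

In the layer $h\le X\le\ell$ we even have $0<b<b_A$. Indeed, $b=0$ would force $r=\delta$, and $b=b_A$ would force $r=-\delta$. In both cases (6) gives $w=y=0$, which contradicts (7). By symmetry and compactness, $X\ddot X$ has a positive lower bound in both layers $h\le|X|\le\ell$. This has two consequences.

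1. A trajectory that reaches $|X|=\ell$ from inside does so with $\dot X\ne0$.
2. If a trajectory stays in the barrier region forever, $|X|$ decreases whenever it is in a layer, and $|X|<h$ after a finite time.

In the second case, since $b$ lies between $0$ and $f(b)$, we have at late times

$$
|b+s^2r|\le h,\qquad |b|\le2h .\tag{11}
$$

### C. The first descent

For small $t>0$, $y\simeq-\nu\delta b_0t^3/6$ and $\Pi\simeq-s\delta b_0t$. Let $t_s$ be the first positive zero of $y\Pi$. Both $b$ and $X$ decrease strictly up to $t_s$. We introduce

$$
V=syF-\tfrac12s^2r^2,\qquad L=\tfrac12R^2y^2+V=cy\Pi-\tfrac12R^2y^2-\tfrac12s^2r^2 .\tag{12}
$$

At every zero of $y\Pi$ we have $L\le-s^2r^2/2$. Differentiation gives $\dot V=(c^2bw-r)\dot b$ and hence

$$
\dot L=\left(u+\tfrac32y^2\right)R\dot R,\qquad \frac{d}{dt}\frac{L}{R^3}=\left(\frac{u}{R^2}-\frac{3V}{R^4}\right)\dot R .\tag{13}
$$

The time $t_s$ is finite. Otherwise $b$ would converge and, all derivatives being bounded, $y$, $r$, $v$ and $bw$ would tend to zero. By (6) and (7) this requires $b\to0$ and $A=\delta$. Since $L$ vanishes at both ends, (13) would give $\int_0^{b_0}(u+\frac32y^2)\,b\,db=0$. This is impossible, because $\int_0^{b_0}ub\,db=0$ for $A=\delta$.

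Now let $0<t\le t_s$ and $b\ge0$. Write $R_0$ for the initial value of $R$, and set

$$
z=u/\delta,\qquad x=R_0/R,\qquad\text{so that}\qquad x^2=1+2c^2\delta(1+z)/R^2\in(1,5].
$$

Integrating the second equation in (13) we obtain

$$
L=K(1-xz)+3R^3\!\int_R^{R_0}\!\frac{V\,dR'}{R'^4},\qquad K=\frac{2c^2\delta^2(1+z)}{x(x+1)^2}.\tag{14}
$$

The quadratic form $y(cv-sy)$ has eigenvalues $(-s\pm1)/2$. Therefore (6) implies

$$
V\ge-\theta\delta,\qquad \theta=\tfrac12\delta s(1+s).
$$

Inserting this into (14) yields

$$
L\ge K\left[1-xz-\theta\chi(x)/R^2\right],\qquad \chi(x)=x+2+\frac2x+\frac1{x^2}\le6 .
$$

Using $(x+1)^2\ge4x$, we conclude that $L\le-s^2\delta^2\rho^2/2$, with $|\rho|\le1$, is possible only if

$$
xz+\frac{\theta\chi(x)}{R^2}\ \ge\ 1+\frac{x^2\nu^2\rho^2}{1+z}.\tag{15}
$$

Appendix A shows that, under condition (3), inequality (15) fails in each of two cases:

- (a) $f(b_A)-f(b)\le h(1+\rho)$;
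- (b) $b_A=2h$.

Case (a) implies $X(t_s)<\ell$. For if $X(t_s)\ge\ell$, then $b>0$, and both (15) and (a) hold with $\rho=r/\delta$. Since $X(0)>\ell$, every trajectory in the range (8) enters the barrier region at a first time $t_1<t_s$, with $\dot X<0$. The time $t_1$ thus depends continuously on $A$.

## IV. Dynamically generated darkness

We call a coupling in the range (8) *reflected* or *transmitted* if the trajectory first leaves the barrier region at $X=\ell$ or at $X=-\ell$, respectively. We call it *dark* if the trajectory never leaves. Let $\mathcal D$ be any limit point, as $T\to\infty$, of

$$
\frac{1}{n(0)\,T}\int_0^Tn(t)\,dt .
$$

**Result 1.** *Under condition (3) a dark coupling exists. Every dark coupling $\lambda_*$ satisfies $\lambda_c<\lambda_*<\lambda_E$ and*

$$
0<\mathcal D\le\tfrac14\,\delta s^2(1+3s^2)<\tfrac1{16}.\tag{16}
$$

For $\omega=\omega_0=\delta_\phi$, the case studied most closely in Ref. [9], this gives $\mathcal D\le0.04$.

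### A. Existence of a dark coupling

Entry and exit are both transversal. The reflected and the transmitted couplings therefore form disjoint, relatively open subsets of the interval (8). It suffices to show that each contains one end of the interval, since two such sets cannot cover it.

*The lower end is transmitted.* Let $t_*$ be the earlier of $t_s$ and the first zero of $b$. Suppose $L(t_*)>0$. Then $t_*<t_s$ and $b(t_*)=0$. By (13), $L$ does not decrease while $b$ falls from $0$ to $-b_A$. Hence $b(t_s)<-b_A$ and $X(t_s)<-\ell$, so the coupling is transmitted.

For any other coupling $L(t_*)\le0$, and (15) holds at $t_*$ with $\rho=0$. Case (b) excludes this for $A=2h^2$. We also record that, since $x\le R_0$ and $z\le A/\delta$, every dark coupling obeys

$$
R_0A/\delta\ge1-6\theta .\tag{17}
$$

*The upper end is reflected.* For $A=\delta$, equations (6) and (7) allow $b=0$ only at the fixed point $b=y=r=v=0$, the normal state. Thus $b>0$ at all times, and the coupling is not transmitted.

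Suppose that it is dark. Then $X$ is convex and bounded for $t>t_1$, so $\ddot X\to0$. By (9) and (11), $b\to0$, and the trajectory tends to the normal state.

The linear exponents there solve $\kappa^2(\kappa^2+c^{-2})=\nu^2\delta$, with one real and one imaginary pair. At such a Hamiltonian saddle-center the center manifold consists of periodic orbits, and only the one-dimensional stable manifold converges to the fixed point [15]. On it $b\sim Ce^{-\kappa t}$ and $r\sim\kappa^2b/\nu^2$ with $C,\kappa>0$, so $y$ and $\Pi$ are negative at late times.

Let $t'\ge t_s$ be the last zero of $y\Pi$. After $t'$, equation (13) shows that $L$ decreases strictly to zero. Hence $L(t')>0$, which contradicts (12).

A dark coupling therefore exists, and all dark couplings have $A<\delta$.

### B. Residual photon number

Let a bar denote the time average along a sequence $T\to\infty$ for which the averages of all polynomials converge. Every sequence has such a subsequence. Put

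$$
Y=b+s^2r,\qquad P=sv+cy,\qquad Z=\overline{wb^2},\qquad W=-\overline{wbr}.
$$

Then $\dot Y=sP$, $\dot P=sbw$ and $P^2+F^2=v^2+y^2$. The time derivatives of $by$, $b\dot r-\dot br$, $YP$ and $rF$ average to zero, which gives

$$
\overline{y^2}=-\overline{br}=s^2\overline{r^2}-c^2Z,\qquad \overline{P^2}=s^2W-Z,\qquad \overline{F^2}=\overline{r^2}+c^2W .\tag{18}
$$

Averaging the derivative of $b^3y$ and using (7), we find $Z=\overline{b^2(u+\frac72y^2)}$. On a dark trajectory $u\ge0$, so $Z\ge0$ and then $W\ge0$. Equation (6) becomes

$$
\delta^2=\overline{w^2}+2\overline{r^2}+\overline{P^2}+c^2W .\tag{19}
$$

It follows that $\overline{r^2}\le\delta^2/2$ and $\overline{y^2}\le s^2\delta^2/2$. With (11) we also get

$$
\overline{b^2}=\overline{Y^2}+2s^2\overline{y^2}-s^4\overline{r^2}\le h^2+s^4\overline{r^2}\le\tfrac32s^4\delta^2 .
$$

Since $\mathcal D=\overline{b^2+y^2}/b_0^2$ and $b_0^2>2\delta$, the upper bound in (16) follows.

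For $\nu\le1-\delta$ we have $\delta s^2\le1/8$ and $\delta s^4\le1/27$, so this bound is below $1/16$. In the other two cases of (3) it is at most $1/20$.

If $\mathcal D=0$, then $Z=W=\overline{r^2}=\overline{P^2}=0$ and $\overline{w^2}=A^2$. Equation (19) would give $A=\delta$, which we have excluded. This proves Result 1.

## V. Dynamic critical line

**Result 2.** *The following formulas hold for every dark coupling.*

*(i) As $\nu\to0$, uniformly in $0<\delta\le1$,*

$$
\frac{\lambda_*^4}{\lambda_c^4}=\delta^2+\frac{1+\sqrt{1+8\delta}}2+O(\nu^2\delta),\tag{20}
$$

$$
\mathcal D=\frac{\nu^2}{16}\left(1+4\delta-\sqrt{1+8\delta}\right)+O(\nu^4\delta).\tag{21}
$$

*(ii) As $\delta_\phi\to0$ at fixed $\omega,\omega_0>0$,*

$$
\frac{4\lambda_*^2}{\omega}=\omega_0+2\delta_\phi-\frac{2\omega_0^3\,\delta_\phi^2}{(\omega^2+\omega_0^2)^2}+o(\delta_\phi^2),\tag{22}
$$

$$
\mathcal D\sim\tfrac12s^2c^4(1+s^2)\,\delta^2 .\tag{23}
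$$

Appendices B and C show, respectively, that

$$
A=\tfrac14\left(\sqrt{1+8\delta}-1\right)+O(\nu^2\delta),\qquad A=\delta-2c^4\delta^2\,[1+o(1)].
$$

Equations (20) and (22) follow from $g^2=1+\delta^2+2A$.

It remains to relate the depth to the position. In both limits $h\to0$, and eventually $A\ge\delta/3$ by (17). At late times $|b|\le2h$ and $|\ddot b|\le\nu^2\delta$. Landau's inequality on a half-line, $\sup\dot b^2\le4\sup|b|\sup|\ddot b|$, then gives $y^2\le8h\delta$. Hence $w=A[1+O(h)]$ by (7).

By (18) and the Cauchy–Schwarz inequality, $Z\le s^2W\le s^2(Z\,\overline{wr^2})^{1/2}$. Therefore

$$
Z\le s^4\,\overline{wr^2},\qquad W\le s^2\,\overline{wr^2}\le h\,\overline{r^2}.
$$

These bounds give $\overline{y^2}=s^2\overline{r^2}[1+O(h)]$ and $\overline{b^2}\le s^4\overline{r^2}[1+O(h)]$. The matching lower bound on $\overline{b^2}$ follows from $\overline{y^2}=-\overline{br}\le(\overline{b^2}\;\overline{r^2})^{1/2}$.

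Next, (7) gives $\overline{w^2}=A^2+O(h\overline{r^2})$, so (19) yields $2\overline{r^2}=(\delta^2-A^2)[1+O(h)]$. Dividing $\overline{b^2+y^2}$ by $b_0^2=2(\delta+A)$, we arrive at

$$
\mathcal D=\tfrac14s^2(1+s^2)(\delta-A)\,[1+O(h)].\tag{24}
$$

This proves (21) and (23). The residual light is thus proportional to the error $\delta-A$ of the energy criterion.

At resonance and for slow rotation, $\mathcal D\sim\frac3{32}(\delta_\phi/\omega)^2$. For fast rotation, $\delta_\phi\to\infty$,

$$
\lambda_*\sim\frac{3^{1/4}}2\sqrt{\omega\delta_\phi},\qquad n(0)\sim\frac{\sqrt3}{2}\frac{\delta_\phi}{\omega},\qquad \bar n\sim\frac{\sqrt3}{16}\frac{\omega}{\delta_\phi}.
$$

An arbitrarily bright ground state thus becomes arbitrarily dark.

For $\omega_0=0$ the leading term of (20) is the value $\lambda/\lambda_c=3^{1/4}$ of Ref. [10], and their adiabatic argument would also produce it for $\omega_0>0$. What is new is that an exactly captured trajectory exists at finite $\nu$, within $O(\nu^2)$ of this value.

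For $\omega=\omega_0=\delta_\phi=1$ the leading term gives $0.827$. Ref. [9] reports the minimum at $0.823$, whereas $\lambda_E=0.866$. This is only a comparison, since $\nu=1/2$ is not small. The fitted $3/4$ power law exceeds $\lambda_E$ for both small and large $\delta_\phi$, so it cannot describe the dark couplings.

## VI. Quantum dynamics

We return to the original unit of time. Let $n_j(t)$ be the exact photon number for finite $j$.

**Result 3.** *Let $4\lambda^2>\omega\omega_0$, and start in the mean-field or in an exact ground state of $H_{\rm D}$. There is a constant $C$, independent of $j$ and $t$, such that*

$$
\left|\sqrt{n_j(t)}-\sqrt{n(t)}\right|\le Cj^{-1/2}e^{2\lambda t}.\tag{25}
$$

*In particular, (16), (21) and (23) hold for the limit points as $j\to\infty$ of the quantum averages over any times $T_j\to\infty$ with $T_j\le\ln j/(5\lambda)$.*

The method is the usual one for the classical limit [16]. The operators $\hat{\mathbf S}=\mathbf J/j$ and $\hat\alpha=a/\sqrt j=(\hat q+i\hat p)/\sqrt2$ obey (4). For a state vector, not necessarily normalized, and a classical solution, let

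$$
\Delta=\big\langle(\hat q-q)^2+(\hat p-p)^2+|\hat{\mathbf S}-\mathbf S|^2\big\rangle .
$$

Since $\hat{\mathbf S}^2$ is conserved,

$$
\dot\Delta=-4\lambda\big\langle(\hat p-p)(\hat S_x-S_x)+(\hat q-q)\,(\mathbf S\times\mathbf e_x)\cdot(\hat{\mathbf S}-\mathbf S)\big\rangle\le4\lambda\Delta .
$$

Moreover $\|(\hat\alpha-\alpha)\psi\|^2\le\Delta/2$, where $\alpha=(q+ip)/\sqrt2$. A coherent state has $\Delta(0)=2/j$, which proves (25) for the mean-field ground state.

For an exact ground state $\psi$, put $G=4\lambda^2/\omega$ and $\hat\beta=\hat\alpha+\sqrt2\lambda\hat S_x/\omega$. Then

$$
\frac{H_{\rm D}}j=\omega\hat\beta^\dagger\hat\beta+\frac G2\left[\hat S_y^2+\Big(\hat S_z+\frac{\omega_0}G\Big)^2\right]-\frac G{2j}+e_0 ,
$$

where $e_0=-G/2-\omega_0^2/2G$ is the mean-field energy. By the variational principle, $\hat\beta\psi$, $\hat S_y\psi$ and $(\hat S_z+\omega_0/G)\psi$ have norm $O(j^{-1/2})$. The same then holds for $(\hat S_x^2-\sigma^2)\psi$, where $\sigma=S_x(0)\neq0$.

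Write $\psi=\psi_++\psi_-$ with $\psi_\pm=\frac12(1\pm\hat S_x/\sigma)\psi$. Spin commutators are $O(1/j)$. Hence $\psi_+$ has $\Delta(0)=O(1/j)$ relative to the classical solution, and $\psi_-$ has the same relative to its parity image. Therefore

$$
\hat\alpha\psi(t)=\alpha(t)[\psi_+(t)-\psi_-(t)]+O(j^{-1/2}e^{2\lambda t}).
$$

Since $\|\psi_+-\psi_-\|=\|\hat S_x\psi\|/|\sigma|=1+O(j^{-1/2})$, equation (25) follows.

## VII. Conclusion

We have shown that the darkening of the rotated Dicke model reflects an exact threshold of the non-integrable dynamics. At resonance, for every rotation velocity, a suitable coupling removes more than 15/16 of the light on average and for all later times. No tuning of the initial state is needed. The energy criterion always overestimates this coupling, and the residual fraction vanishes quadratically for both slow and fast rotation.

Several questions remain open. We have not proved that the dark coupling is unique, or that it minimizes the long-time average over all couplings. Trajectories captured on a later approach to the barrier are not excluded. Condition (3) leaves out, among others, the point $\omega_0=0$, $\omega=\Omega$ examined in Ref. [10]. Finally, Result 3 makes no statement about times much longer than $\ln N$.

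## Appendix A: Exclusion of an early stop

We assume (15), with $0\le b<b_0$, together with (a) or (b), and derive a contradiction.

Since $c(1+s)\le3\sqrt3/4$, we have $\theta\le\frac{3\sqrt3}8\nu\delta$. Also $\theta\le\delta$. Under (3) either $\nu\delta\le1/4$ or $\delta\le1/20$, so $\theta<1/6$. Thus (15) requires $z>0$, that is, $e:=b_A-b>0$. In both cases $e\le2h$.

### 1. Slow rotation: $\delta\le1/20$

Here $z\le eb_A/\delta\le2\sqrt{2\delta}<0.633$ and $x^2\le1+2\delta(1+z)<1.164$. The left side of (15) is less than $0.683+6\delta<1$, a contradiction.

### 2. The range $\nu\le1-\delta$ or $\nu\le1/4$

Put $\xi=\sqrt{1+2\delta}$. We use

$$
s^2\xi^2\le\tfrac9{16},\qquad s^2c^2\delta\xi\le\tfrac18,\qquad \nu^2(5+9\delta)\le5 .\tag{A1}
$$

These are immediate for $\nu\le1/4$. For $\nu\le1-\delta$ they follow, in turn, from:

- $s^2\le\nu/2$ and $(1-\delta)(1+2\delta)\le9/8$;
- $s^2c^2\le\frac{3\sqrt3}{16}\nu$ and $\nu\delta\xi\le\delta(1-\delta^2)\le\frac2{3\sqrt3}$;
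- $(1-\delta)^2(5+9\delta)=5-\delta-13\delta^2+9\delta^3$.

*Bound on $x$.* In case (a), $f'\ge2cb$ gives $2cu\le2h$, so $z\le s^2/c\le\nu^2$. In case (b), $z\le2s^4\delta$, so $\xi z\le\nu^2/4$ by (A1). In both cases $c^2(1+z)\le1$ and hence $x\le\xi$.

*Bound on $\chi$.* Let $\chi_*=6$ for $\delta\le0.3$, and $\chi_*=\chi(\sqrt{1.4})<5.588$ otherwise. We claim that

$$
\chi(x)\le\chi_*+0.6\,c^2b^2,\qquad \theta\chi_*+\tfrac13\nu^2<1 .\tag{A2}
$$

For $\delta\le0.3$ the first claim is clear. The second follows from $3.9\,\delta(1-\delta)+\frac13(1-\delta)^2<0.983$, the left side being increasing on this interval.

For $\delta>0.3$ we have $\nu\le0.7$ and $c^2\delta>0.2$. Hence $x^2\ge1+0.4/R^2\ge1.4-0.4c^2b^2$. If $x\ge\sqrt{1.4}$, convexity and $\chi(\sqrt5)<\chi_*$ give $\chi\le\chi_*$. Otherwise $\chi'\ge-3$ gives $\chi-\chi_*\le\frac32(1.4-x^2)\le0.6c^2b^2$.

Moreover $\theta\chi_*\le3.63\,\nu\delta$. The second claim follows for $\nu\le1-\delta$ from

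$$
3.63\,\nu(1-\nu)+\tfrac13\nu^2\le\frac{3.63^2}{4(3.63-1/3)}<1 ,
$$

and for $\nu\le1/4$ from $3.63/4+1/48<1$.

*The contradiction.* Multiply (15) by $R^2=1+c^2b^2$. Use (A2), $\theta<1/6$ and

$$
\frac{R_0^2}{1+z}=\frac{R^2}{1+z}+2c^2\delta\ge c^2\xi^2 .
$$

This gives

$$
\xi R^2z>\tfrac13\nu^2+0.9\,c^2b^2+s^2\xi^2\rho^2 .\tag{A3}
$$

In case (b) the left side is at most $\frac14\nu^2(1+c^2b^2)$, which contradicts (A3) because $\nu\le1$.

In case (a), $R^2e\le h(1+\rho)$ and $u=eb+e^2/2$. Therefore

$$
R^2z\le s^2(1+\rho)b+\tfrac12s^4\delta(1+\rho)^2 .
$$

Completing the square in $b$, we obtain

$$
\xi R^2z-0.9\,c^2b^2\le\nu^2B(1+\rho)^2\le\nu^2B\left(\tfrac32+3\rho^2\right),\qquad B=\tfrac5{18}s^2\xi^2+\tfrac12s^2c^2\delta\xi .
$$

By (A1), $\frac32B\le\frac{21}{64}<\frac13$ and $3\nu^2B\le\frac16s^2\xi^2\nu^2(5+9\delta)\le s^2\xi^2$. This again contradicts (A3).

## Appendix B: Slow field

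Let $\nu\to0$ and take a dark coupling, so that eventually $A\ge\delta/3$ by (17). All constants below are absolute. We evaluate (14) at the time $t_*$ of Section IV A.

By (9) and (12),

$$
L=\frac{c^2\Pi^2-s^2F^2}{2R^2}-\frac{s^2r^2}2\ge-\frac{s^2\delta^2}2 .
$$

Since $L(t_*)\le0$, we have $L(t_*)=O(\nu^2\delta^2)$.

Next we show that $b(t_*)^2=O(\nu^2\delta)$. This is clear if $b(t_*)=0$ or $X(t_*)\le2h$. Otherwise $t_*=t_s$, where $|\Pi|\le s\delta$, and $X$ afterwards decreases monotonically to $h$. Equation (9) then gives

$$
s^2\delta^2\ge2\int_h^{X(t_s)}bu\,dX .
$$

The integrand is nonnegative. For $2h\le X\le\sqrt\delta/2$ we have $X/4\le b\le\frac34\sqrt\delta$ and $u\ge\delta/20$. Hence $X(t_s)^2=O(\nu^2\delta)$ for small $\nu$, and the claim follows.

Finally, along the descent

$$
V=s^2\frac{d(y^2r)}{db}-\frac52s^2r^2 .
$$

We insert this into (14) and use $R\,dR=c^2b\,db$. One integration by parts, with (6) and $b_0\le2\sqrt\delta$, shows that the integral term is $O(\nu^2\delta^3)$.

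Since $K/\delta^2$ is bounded below, $xz=1+O(\nu^2)$ at $t_*$. With $\mu=A/\delta$ this reads

$$
\mu\sqrt{1+2\delta(1+\mu)}=1+O(\nu^2).
$$

The left side has slope at least one in $\mu$, and it equals one when $2\delta\mu^2+\mu-1=0$. Therefore $A=\frac14(\sqrt{1+8\delta}-1)+O(\nu^2\delta)$.

## Appendix C: Slow rotation

Let $\delta\to0$ at fixed $\omega/\omega_0$ and take a dark coupling. Then $A=\delta[1+O(\delta)]$ by (17), and $b=O(\sqrt\delta)$ by (6) and (7).

*The fast amplitude is conserved.* Put $\eta=s(w-b^2)P$. Equations (5) give

$$
\frac{d(bw)}{dt}=\eta+O(\delta|F|),\qquad \eta=O(\delta^2),\qquad \dot\eta=O(\delta^{5/2}).
$$

By (10), the amplitude $\zeta=r+iF-c^2bw-ic^3\eta$ obeys

$$
\dot\zeta=-i\zeta/c+O(\delta|\zeta|+\delta^{5/2}).
$$

Initially $|\zeta|=c^2\delta b_0$. Up to the time $t_b=3\delta^{-3/4}$, Gronwall's inequality therefore gives

$$
|\zeta|=2c^2\delta^{3/2}[1+O(\delta^{1/4})].\tag{C1}
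$$

In particular $r$ and $F$ are $O(\delta^{3/2})$.

*The slow motion dies out.* We have $\ddot Y=s^2w(Y-s^2r)$ and $w=A-Y^2/2+O(\delta^{3/2})$. On bounded intervals of $\tau=s\sqrt\delta\,t$, both $Y/\sqrt\delta$ and $X/\sqrt\delta$ therefore tend to $2\,\mathrm{sech}\,\tau$.

At the time $t_a$ given by $\tau=2$, the trajectory is in the barrier region with $|X|<0.6\sqrt\delta$. This bound persists by Section III B. Hence $s^2w\ge\gamma^2:=s^2\delta/2$ for $t\ge t_a$. The maximum principle on $[t_a,t_b]$ yields

$$
|Y|\le s^2\max|r|+\sqrt\delta\left[e^{-\gamma(t-t_a)}+e^{-\gamma(t_b-t)}\right].
$$

For $t_b/3\le t\le2t_b/3$ it follows that $Y$ and $b$ are $O(\delta^{3/2})$ and that $\ddot Y=O(\delta^{5/2})$. Interpolation over intervals of length $\delta^{-1/2}$ gives $P=O(\delta^2)$. Then $y=cP-sF=O(\delta^{3/2})$ and $w=A+O(\delta^3)$.

Inserting these estimates and (C1) into (6), we find

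$$
\delta^2-A^2=r^2+F^2+O(\delta^4)=4c^4\delta^3[1+o(1)],
$$

which is $A=\delta-2c^4\delta^2[1+o(1)]$.
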